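\documentclass[11pt]{article}
\usepackage{enumerate,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lab}{\operatorname{label}}
\newcommand{\Ot}{\widetilde{O}}

\begin{document}

\title{Dynamic Subgraph Connectivity in Deterministic $O(m^{2/3})$ Worst-Case Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The nodes of a network fail and recover. Dynamic subgraph connectivity models this by an undirected graph $G$ with $m$ edges and a changing set $S$ of active vertices. A query asks whether two vertices are connected in the subgraph induced by $S$. In terms of $m$, the best known update times are $\Ot(m^{2/3})$ \emph{amortized} and, with randomization, $\Ot(m^{3/4})$ in the \emph{worst case}. We close this gap with a deterministic data structure that has $O(m^{2/3})$ worst-case time for vertex and edge updates, $O(m^{1/3})$ query time, and linear space. No logarithmic factors are hidden, so the amortized bound is improved as well. More generally, for every $0\le\delta\le 1/3$ we obtain update time $O(m^{1-\delta})$ and query time $O(m^{\delta})$. Under the OMv conjecture, no point of this trade-off can be improved by a polynomial factor. Under the combinatorial 4-Clique hypothesis, no combinatorial algorithm extends it beyond $\delta=1/3$.
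\end{abstract}

\section{Introduction}

An instance of dynamic subgraph connectivity is an undirected graph $G=(V,E)$, with $n$ vertices and $m=\Omega(n)$ edges, together with a set $S\subseteq V$ of \emph{active} vertices. A \emph{vertex update} inserts a vertex into $S$ or removes one from $S$. An \emph{edge update} inserts an edge into $E$ or deletes one from $E$. A \emph{query} names two active vertices and asks whether they are connected in the induced subgraph $G[S]$.

Frigioni and Italiano \cite{FI} introduced the problem and solved it in poly-logarithmic time on planar graphs. Chan \cite{Chan} obtained the first update time sublinear in $m$ on general graphs, $O(m^{0.94})$ amortized, by fast matrix multiplication. Chan, P\u{a}tra\c{s}cu, and Roditty \cite{CPR} gave a combinatorial structure with amortized update time $\Ot(m^{2/3})$ and query time $\Ot(m^{1/3})$,\footnote{$\Ot(\cdot)$ suppresses factors poly-logarithmic in $m$.} and Duan \cite{Duan} reduced its space to linear. The worst-case bounds have been weaker. Duan \cite{Duan} achieved $\Ot(m^{4/5})$ deterministically. Duan and Zhang \cite{DZ} achieved $\Ot(m^{3/4})$ with a Monte Carlo structure, and left open whether $\Ot(m^{2/3})$ can be reached. To our knowledge, theirs is the best previous worst-case bound in terms of $m$. Dynamic depth-first search (DFS) trees give worst-case update time $\Ot(\sqrt{mn})$ with constant query time \cite{BCCK,BGT}. Table \ref{table_results} collects these bounds.

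When only edges change, the problem is dynamic graph connectivity. It has poly-logarithmic update time both deterministically with amortization \cite{HLT} and in the worst case with randomization \cite{KKM,MPY}, and deterministic worst-case update time $n^{o(1)}$ \cite{CGLNPS}. Treating a vertex update as up to $n$ edge updates therefore costs $n^{1+o(1)}$ time. This is the better method on dense graphs, but it gives no bound sublinear in $m$ on sparse ones. Another related line of work designs oracles for a single batch of vertex failures or activations \cite{DP,LW,BFSW}.

\subsection{Our Results}

We show that update time $m^{2/3}$ needs neither amortization nor randomization.

\begin{thm}[Main Theorem]\label{thm_main}
Fix $\delta\in[0,1/3]$. Dynamic subgraph connectivity has a deterministic data structure with worst-case time $O(m^{1-\delta})$ per vertex or edge update and worst-case time $O(m^{\delta})$ per query, where $m$ is the current number of edges of $G$. It uses $O(m)$ space and is built in $O(m^{1+\delta})$ time. In particular, $\delta=1/3$ gives update time $O(m^{2/3})$ and query time $O(m^{1/3})$.
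\end{thm}

The case $\delta=1/4$ gives all four bounds of \cite{DZ} without the randomization, the error probability, or the logarithmic factors. The proof is self-contained and uses no dynamic graph connectivity structure.

\begin{table}[t]
\centering
\caption{Update and query times for dynamic subgraph connectivity}
\label{table_results}
\begin{tabular}{ccl}
\hline
Update time & Query time & Notes\\
\hline\hline
$O(m^{0.94})$ & $\Ot(m^{1/3})$ & Amortized, deterministic \cite{Chan}\\
$\Ot(m^{2/3})$ & $\Ot(m^{1/3})$ & Amortized, deterministic \cite{CPR}; linear space \cite{Duan}\\
$\Ot(\sqrt{mn})$ & $O(1)$ & Worst case, deterministic \cite{BCCK,BGT}\\
$\Ot(m^{4/5})$ & $\Ot(m^{1/5})$ & Worst case, deterministic \cite{Duan}\\
$\Ot(m^{3/4})$ & $\Ot(m^{1/4})$ & Worst case, Monte Carlo, linear space \cite{DZ}\\
\hline
$O(m^{2/3})$ & $O(m^{1/3})$ & Worst case, deterministic, linear space (new)\\
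\hline
\end{tabular}
\end{table}

The exponents in Theorem \ref{thm_main} are conditionally optimal, in three senses that Appendix \ref{sec_optimal} makes precise.
\begin{itemize}
\item Under the Online Matrix-Vector Multiplication (OMv) conjecture, neither the update exponent nor the query exponent can be lowered without raising the other, by any algorithm with polynomial pre-processing time \cite{HKNS}.
\item Under the combinatorial 4-Clique hypothesis, no combinatorial algorithm with polynomial pre-processing time has update time $O(m^{2/3-\epsilon})$, even with query time $O(m^{1-\epsilon})$ \cite{JX}.
\item Under the combinatorial Boolean matrix multiplication hypothesis, no combinatorial algorithm with our update and query times has a smaller pre-processing exponent (Lemma \ref{lem_bmm}).
\end{itemize}
We do not settle the question of Jin and Xu \cite{JX} whether fast matrix multiplication can bring the update exponent below $2/3$ at the price of slower queries.

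Several of our ingredients come from earlier work. Counting the connections that pass through small connected sets is the idea of Chan et al.~\cite{CPR}. Path graphs and the use of three degree classes come from \cite{Duan,DZ}, and a table indexed by pairs of clusters goes back to Frederickson \cite{Fre}. Baswana et al.~\cite{BCCK} split a DFS tree with failed vertices into paths and mutually non-adjacent subtrees, in order to compute a new DFS tree. Our contribution is to impose a volume bound on such a partition and to use its parts in place of the high and low components of \cite{CPR,Duan,DZ}. An update then breaks up at most one small part.

\section{Preliminaries}\label{sec_pre}

We work on a word RAM with $\Theta(\log n)$-bit words and measure space in words. From now on $m$ denotes the \emph{size} $|V|+|E|$ of $G$, which changes it only by a constant factor. The \emph{volume} of a vertex is $\vol(v)=1+\deg_G(v)$, where inactive neighbors are also counted. The volume of a set is the sum of the volumes of its vertices. Thus $\vol(V)\le 2m$, and the edges incident with a set $X$ can be scanned in $O(\vol(X))$ time.

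It suffices to design structures that last for a limited number of updates, called a \emph{phase}. This is the standard technique of global rebuilding \cite{Ove}. Appendix \ref{sec_rebuild} proves it in the following form.

\begin{lem}\label{lem_rebuild}
Let $0\le a\le 2/3$ and $b\ge 1-a$ be constants. Suppose that from an instance of size $m$ one can build, in $O(m^{a+b})$ time and $O(m)$ space, a deterministic structure that supports a phase of $O(m^a)$ updates in $O(m^b)$ worst-case time each, within $O(m)$ space. Then arbitrarily many updates of the same kinds can be supported with the same asymptotic pre-processing time, space, and worst-case update and query times, where $m$ is the current size.
\end{lem}

We use the path graphs of \cite{Duan,DZ} in an abstract form. Consider a collection of doubly linked lists whose entries carry \emph{keys} from $\{1,\dots,K\}$. Keys may repeat. The \emph{path graph} of the collection has the keys as vertices, and an edge between the keys of every two consecutive entries of a list. All keys of one list are connected in the path graph, and every edge of the path graph joins two keys of one list.

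\begin{obs}\label{obs_lists}
With $O(K^2)$ extra space and initialization time, we can append an entry to a list in $O(1)$ time, delete an entry given a pointer to it in $O(1)$ time, and output the path graph in $O(K^2)$ time.
\end{obs}

Indeed, let $D[i,j]$ be the number of places where key $i$ is immediately followed by key $j$. Appending or deleting an entry changes at most three of these counters, and the edges are the pairs with $D[i,j]>0$.

In Section \ref{sec_alg} the graph $G$ is fixed and only $S$ changes. Edge updates are added in Appendix \ref{sec_edge}.

\section{The Data Structure}\label{sec_alg}

Set $\Delta=\lfloor m^{\delta}\rfloor$ and $t=\lceil m/\Delta\rceil$. We aim at update time $O(t)$ and query time $O(\Delta)$. Since $\delta\le 1/3$,
\[
\Delta\le\Delta^2\le t \qquad\text{and}\qquad t\Delta=O(m).
\]
Divide $V$ into three classes.
\begin{itemize}
\item $C$: the vertices with $\vol(v)>t$.
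\item $B$: the vertices with $\Delta<\vol(v)\le t$.
\item $A$: the vertices with $\vol(v)\le\Delta$.
\end{itemize}
Then $|C|\le 2\Delta$ and $|B\cup C|\le 2t$.

We first explain the idea. A connected set of volume at most $\Delta$ can be replaced by a record of the pairs of neighbors that it joins, at a cost of $O(\Delta^2)$. Earlier structures do this for the small components of an induced subgraph. However, removing one vertex from a large component may create many small components at once, and recording all of them is affordable only after amortization. We instead record the small subtrees of a DFS forest from the start, including those inside large components. The rest of the forest consists of $O(t)$ paths, and removing a vertex breaks a path into at most two pieces.

Section \ref{sec_partition} describes this partition, which we use twice. With threshold $t$, it maintains the components of $G[S\setminus C]$ (Section \ref{sec_label}). With threshold $\Delta$, it maintains the connections to $C$ (Section \ref{sec_adj}). The two are combined in a graph of size $O(t)$, which is computed anew after every update.

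\subsection{Strands and Bushes}\label{sec_partition}

Let $z\ge1$ be an integer. A \emph{$z$-partition} of $S$ is a partition of $S$ into \emph{parts}, each designated a \emph{strand} or a \emph{bush}, with the following properties.
\begin{enumerate}[(P1)]
\item Every part induces a connected subgraph of $G$.
\item No edge joins two different bushes.
\item An active vertex of volume more than $z$ forms a strand by itself. Every other part has volume at most $z$.
\end{enumerate}
Every part stores a list of its vertices, and every active vertex points to its part.

\begin{lem}\label{lem_partition}
A $z$-partition with at most $6m/z$ strands can be built in $O(m)$ time. It can be maintained in $O(m)$ space and $O(z)$ worst-case time per vertex update, so that it changes only as follows.
\begin{itemize}
\item Inserting $v$ creates the strand $\{v\}$.
\item Removing $v$ from a strand $X$ splits $X\setminus\{v\}$ into at most two strands.
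\item Removing $v$ from a bush $Y$ splits $Y\setminus\{v\}$ into at most one strand and any number of bushes.
\end{itemize}
In particular, there are at most $6m/z+k$ strands after $k$ updates, and the union of the bushes never grows.
\end{lem}

\begin{proof}
Make each active vertex of volume more than $z$ a strand. Let $U$ be the set of the other active vertices, and compute a DFS forest $F$ of $G[U]$. This forest is never changed. Write $F_v$ for the set of descendants of $v$, including $v$.

Call $v\in U$ \emph{upper} if $\vol(F_v)>z$. The parent of an upper vertex is upper. The bushes are the sets $F_v$ such that $v$ is not upper and either is a root or has an upper parent. They partition the non-upper vertices of $U$, and each has volume at most $z$.

Suppose the forest formed by the upper vertices has $\ell$ leaves. The sets $F_v$ of these leaves are disjoint and have volume more than $z$, so $\ell\le\vol(U)/z$. Link every upper vertex that has an upper child to one such child. This divides the upper vertices into $\ell$ paths. Cut each path greedily, from one end, into maximal subpaths of volume at most $z$, and make these subpaths strands. Two consecutive subpaths have total volume more than $z$, so a path of volume $x$ yields at most $2x/z+1$ strands. The number of strands is therefore at most
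\[
\frac{\vol(V\setminus U)}{z}+\frac{2\vol(U)}{z}+\ell\le\frac{3\vol(V)}{z}\le\frac{6m}{z}.
\]
The construction takes $O(m)$ time.

We keep two invariants: every strand is a path of $G$, stored in path order, and every bush is a set $F_r$ all of whose vertices are active. They imply (P1). They also imply (P2), because an edge of $G[U]$ joins a vertex to one of its ancestors in $F$, and so cannot join disjoint sets $F_r$ and $F_{r'}$.

An insertion creates a one-vertex path. A removal from a strand leaves at most two subpaths. Now suppose $v$ is removed from a bush $F_r$, and let $P$ be the path of $F$ from $r$ to $v$. Make $P\setminus\{v\}$ a strand if it is non-empty. For every $w\notin P$ whose parent is on $P$, make $F_w$ a bush. These sets partition $F_r\setminus\{v\}$. In all three cases the invariants and (P3) are preserved. The time is linear in the number of vertices of the affected part, which is at most $z$.
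\end{proof}

Call a path of $G[S]$ a \emph{hop} if both its ends lie in strands, and it either is a single edge or has all its inner vertices in one bush. Cutting a path at the vertices that lie in strands, and using (P1) and (P2), gives the following.

\begin{obs}\label{obs_hops}
Every path of $G[S]$ whose ends lie in strands is a concatenation of hops. A bush with no edge to a strand is a component of $G[S]$.
\end{obs}

\subsection{Label Structure}\label{sec_label}

We first solve the problem with the vertices of $C$ left out.

\begin{lem}\label{lem_label}
There is a deterministic structure, with $O(m)$ pre-processing time and space and $O(t)$ worst-case time per vertex update, that returns for any $v\in S\setminus C$ a vertex $\lab(v)$ in $O(1)$ time. This vertex lies in the component of $v$ in $G[S\setminus C]$, and it is the same for all vertices of that component. Labels may change at every update.
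\end{lem}

\begin{proof}
By Lemma \ref{lem_rebuild} with $a=\delta$ and $b=1-\delta$, it suffices to handle a phase of $O(\Delta)$ updates. Updates to $C$ are ignored. Maintain a $t$-partition of $S\setminus C$ by Lemma \ref{lem_partition}. No vertex outside $C$ has volume more than $t$, so every part has volume at most $t$. Throughout the phase there are at most $K=6m/t+O(\Delta)=O(\Delta)$ strands. Give them distinct keys from $\{1,\dots,K\}$, keeping the unused keys on a stack.

Every bush has a list. The edges of $G$ own list entries, and store pointers to them, according to the following rules.
\begin{itemize}
\item An edge between a bush $Y$ and a strand $X$ owns one entry in the list of $Y$, carrying the key of $X$.
\item An edge between two different strands owns a separate list of two entries, carrying their keys.
\item Other edges own nothing.
\end{itemize}
The lists and the counters of Observation \ref{obs_lists} take $O(m+K^2)=O(m)$ time and space to build.

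By (P1), strands whose keys occur in one list are connected in $G[S\setminus C]$. Conversely, if a hop joins two different strands, their keys occur in one list. By Observation \ref{obs_hops}, two strands are thus connected in $G[S\setminus C]$ if and only if their keys are connected in the path graph.

The entries of an edge depend only on the parts of its two ends. An insertion of $v$ therefore affects only the edges incident with $v$, and a removal of $v$ affects only the edges incident with the part that contained $v$. In both cases there are at most $t$ such edges. We delete their entries, update the partition, release the key of a destroyed strand, give keys to the new strands, and create the entries of these edges again. This takes $O(t)$ time.

After pre-processing and after each update, compute the components of the path graph in $O(K^2)=O(t)$ time. In each component that contains the key of a strand, choose one vertex of one such strand as its representative. If $v$ lies in a strand, $\lab(v)$ is the representative for the key of that strand. If $v$ lies in a bush with a non-empty list, it is the representative for the first key of that list. Otherwise the bush of $v$ is a whole component by Observation \ref{obs_hops}, and $\lab(v)$ is the first vertex of the bush.
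\end{proof}

\subsection{Adjacency Table}\label{sec_adj}

For the rest of Section \ref{sec_alg} we consider one phase of $O(\Delta^2)$ vertex updates and maintain a $\Delta$-partition of all of $S$. The words strand and bush now refer to this partition, and Lemma \ref{lem_label} is used as a black box. By Lemma \ref{lem_partition} there are always $O(m/\Delta+\Delta^2)=O(t)$ strands. Every active vertex of $B\cup C$ is a strand by itself, and every other part is contained in $A$.

A \emph{row} is a strand, or a set $\{v\}$ with $v\in (B\cup C)\setminus S$. Thus each vertex of $B\cup C$ has a row for the entire phase, whether or not it is active. There are $O(t)$ rows, and they are disjoint from each other and from the bushes. Let $e(X,Y)$ be the number of pairs $(x,y)\in X\times Y$ that are adjacent in $G$. For every row $X$ and every $c\in C$, active or not, we store
\begin{equation}\label{eq_table}
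N[X,c]=e(X,\{c\})+\sum_{\text{bushes }Y}e(X,Y)\,e(Y,\{c\}).
\end{equation}
So $N[X,c]>0$ if and only if $X$ is adjacent to $c$ or some bush is adjacent to both. The table is an array of $O(t)$ slots with $|C|$ cells each. Every row occupies one slot, and the free slots are kept on a stack.

For every strand $X$ we also keep a list $L_X$. It has one entry with key $c$ for each $c\in C\cap S$ such that $N[X,c]>0$, in any order. The list of a row that is not a strand is empty. We number the vertices of $C$ and keep these lists as in Observation \ref{obs_lists}, with $K=|C|$. The cell $(X,c)$ points to its entry, if there is one. To \emph{refresh} a cell means to append or delete its entry as this definition requires, which takes $O(1)$ time.

\begin{lem}\label{lem_table}
The table $N$ and the lists $L_X$ can be built in $O(m\Delta)$ time, and maintained in $O(t)$ worst-case time per vertex update.
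\end{lem}

\begin{proof}
We refresh a cell whenever its value changes. There are three basic operations.
\begin{itemize}
\item \emph{Create a row $X$.} Take a free slot and set its cells to zero. Examine every edge $(x,y)$ with $x\in X$. If $y\in C$, increment $N[X,y]$. If $y$ lies in a bush $Y$, scan the edges incident with $Y$, and increment $N[X,c]$ for every edge from $Y$ to a vertex $c\in C$. This computes \eqref{eq_table} in $O(\Delta\cdot\vol(X))$ time.
\item \emph{Destroy a row.} Delete the entries of its list and free its slot, in $O(\Delta)$ time.
\item \emph{Add or subtract a bush $Y$.} Consider every pair formed by an edge from $Y$ to a row $X$ present in the table and an edge from $Y$ to a vertex $c\in C$. For each pair, increment or decrement $N[X,c]$. This adds or subtracts the term of $Y$ in \eqref{eq_table} for all present rows, in $O(\vol(Y)^2)$ time.
\end{itemize}
At pre-processing we create all rows. They are disjoint, so this takes $O(m\Delta)$ time. Now consider an update of a vertex $v$.
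\begin{itemize}
\item $v\in B\cup C$: The rows and the bushes do not change, so neither does $N$. We refresh the $O(\Delta)$ cells of the row $\{v\}$. If $v\in C$, we also refresh the $O(t)$ cells $(X,v)$.
\item $v\in A$ is inserted, or is removed from a strand: The bushes do not change, so the surviving rows remain correct. We destroy at most one row and create at most two, each of volume at most $\Delta$. The time is $O(\Delta^2)$.
\item $v\in A$ is removed from a bush $Y$: First subtract $Y$. Next update the partition, and add the new bushes $Y_1,\dots,Y_k$. The old rows now satisfy \eqref{eq_table}. Finally, create the row of the new strand if there is one. That strand has volume at most $\Delta$, and $\sum_i\vol(Y_i)^2\le\vol(Y)^2\le\Delta^2$. The time is $O(\Delta^2)$.
\end{itemize}
Since $\Delta^2\le t$, every case takes $O(t)$ time.
\end{proof}

\subsection{The Whole Structure}\label{sec_whole}

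For an active vertex $v$, define
\[
\phi(v)=\begin{cases} v & \text{if } v\in C,\\ \lab(v) & \text{otherwise.}\end{cases}
\]
Then $\phi(v)$ is connected to $v$ in $G[S]$. A strand $X$ is either a single vertex of $C$ or a connected subset of $S\setminus C$, so $\phi$ is constant on $X$. Write $\phi(X)$ for this value. The graph $G^*$ is defined as follows.
\begin{itemize}
\item Its vertices are the values $\phi(X)$ over all strands $X$. They include all of $C\cap S$.
\item Its edges are the edges of the path graph of the lists $L_X$ and, for every strand $X$ with a non-empty list, an edge from $\phi(X)$ to the first key of $L_X$.
\end{itemize}
The whole structure consists of the label structure, the $\Delta$-partition, the adjacency table with its lists, and a component number for every vertex of $G^*$.

\begin{lem}\label{lem_gstar}
Let $u$ and $v$ lie in strands. They are connected in $G[S]$ if and only if $\phi(u)$ and $\phi(v)$ are connected in $G^*$.
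\end{lem}

\begin{proof}
Let $X$ be a strand. Every key of $L_X$ is an active vertex that is adjacent to $X$ or to a bush adjacent to $X$. By (P1), these keys and $\phi(X)$ all lie in the component of $G[S]$ that contains $X$. Hence the two ends of every edge of $G^*$ are connected in $G[S]$, which proves the ``if'' direction.

For the converse, Observation \ref{obs_hops} lets us assume that $u$ and $v$ are the ends of a hop. Suppose neither lies in $C$. Bushes are contained in $A$, so the hop avoids $C$, and $\phi(u)=\phi(v)$. Otherwise, say $v\in C$, and let $X$ be the strand of $u$. The hop shows that $N[X,v]>0$, so $v$ is a key of $L_X$. In $G^*$ the vertex $\phi(u)=\phi(X)$ is joined to the first key of $L_X$, and the path graph connects that key to $v=\phi(v)$.
\end{proof}

\subsection{Update and Query}

\begin{lem}\label{lem_update}
During a phase, the whole structure performs each vertex update in $O(t)$ worst-case time.
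\end{lem}

\begin{proof}
The partition, the label structure, and the table are updated in $O(t)$ time by Lemmas \ref{lem_partition}, \ref{lem_label}, and \ref{lem_table}. We then discard $G^*$ and construct it again. Each of the $O(t)$ strands gives its vertex and at most one edge in $O(1)$ time. Equal values of $\phi$ are identified through an array indexed by $V$, which is cleared by running through the $O(t)$ vertices of the previous $G^*$. The path graph is obtained in $O(|C|^2)=O(t)$ time by Observation \ref{obs_lists}. A graph search finds the components of $G^*$ in $O(t)$ time, and their numbers are stored in the same array.
\end{proof}

To answer a query on $u,v\in S$, we look for an \emph{anchor} of each vertex. A vertex in a strand is its own anchor. For a vertex in a bush $Y$, we scan the edges incident with $Y$ and take as anchor any neighbor of $Y$ that lies in a strand. If both anchors $u'$ and $v'$ exist, we answer ``yes'' exactly when $\phi(u')$ and $\phi(v')$ have the same component number. If an anchor is missing, we answer ``yes'' exactly when $u$ and $v$ lie in the same part.

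\begin{lem}\label{lem_query}
Every query is answered correctly in $O(\Delta)$ worst-case time.
\end{lem}

\begin{proof}
A bush has volume at most $\Delta$, and all steps other than the two scans take $O(1)$ time. A vertex is connected to its anchor by (P1), so Lemma \ref{lem_gstar} gives correctness when both anchors exist. If a vertex has no anchor, its bush is a component of $G[S]$ by Observation \ref{obs_hops}, and the answer is again correct.
\end{proof}

Lemma \ref{lem_space} in Appendix \ref{sec_space} shows that the structure takes $O(m)$ space and $O(m\Delta)$ pre-processing time. Lemma \ref{lem_edge} in Appendix \ref{sec_edge} lets the $O(\Delta^2)$ updates of a phase include edge updates. Theorem \ref{thm_main} then follows from Lemma \ref{lem_rebuild} with $a=2\delta$ and $b=1-\delta$, because $a\le 2/3$ and $a+b=1+\delta$.

\appendix

\section{Rebuilding in the Background}\label{sec_rebuild}

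\begin{proof}[Proof of Lemma \ref{lem_rebuild}]
We run two workers. Each has its own structure and its own copy of the instance. A copy stores $S$ as a bit array and $E$ as a balanced search tree. It is built in $O(m)$ time using radix sort, and updated in $O(\log m)=O(m^b)$ time.

Divide the updates into epochs. An epoch that starts at size $m$ has $2r$ updates, where $r=\lceil m^a\rceil$. At its start both copies are up to date. One worker \emph{serves} the epoch: it performs each update at once and answers all queries. For the first epoch, its structure is built during pre-processing.

The other worker puts the updates of the epoch in a queue. During the first $r$ updates, it discards its old structure and builds a new one from its unchanged copy. Spread evenly, this is $O(m^{a+b}/r)=O(m^b)$ work per update. During update $r+j$, for $1\le j\le r$, it applies the queued updates $2j-1$ and $2j$ to its structure and its copy. They have arrived, since $2j\le r+j$. At the end of the epoch both workers are up to date, and they exchange roles.

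A structure built at size $m$ receives the updates of at most two consecutive epochs, which is $O(m^a)$ updates. As $a\le2/3$, the size remains $\Theta(m)$ during its lifetime. All the bounds follow.
\end{proof}

\section{Space Complexity and Pre-processing Time}\label{sec_space}

\begin{lem}\label{lem_space}
The structure of Section \ref{sec_whole} is built in $O(m\Delta)$ time, and uses $O(m)$ space during its construction and throughout a phase.
\end{lem}

\begin{proof}
The $\Delta$-partition and the label structure take $O(m)$ time and space, by Lemmas \ref{lem_partition} and \ref{lem_label}. The graph $G^*$ and its array take $O(t+n)=O(m)$ time and space. The table has $O(t|C|)=O(m)$ cells. Each cell holds a pointer and a counter of value $O(m\Delta)$, so it fits in $O(1)$ words, and it has at most one list entry. The counters of the path graph take $O(\Delta^2)$ space. Lemma \ref{lem_table} fills the table and the lists in place in $O(m\Delta)$ time.
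\end{proof}

\section{Extension to Edge Updates}\label{sec_edge}

Representing an edge by a vertex of degree two, as in \cite{Chan,CPR}, turns edge deletions into vertex updates. Inserted edges are few enough to be placed directly in $G^*$. Hence no volume or degree class changes during a phase.

\begin{lem}\label{lem_edge}
A phase of $O(\Delta^2)$ vertex and edge updates can be supported with $O(t)$ worst-case update time, $O(\Delta)$ worst-case query time, $O(m\Delta)$ pre-processing time, and $O(m)$ space.
\end{lem}

\begin{proof}
At the start of the phase, subdivide every edge $f$ of $G$ by a new active vertex $x_f$. Call the resulting graph $H$ and its active set $S_H$. The size of $H$ is $\Theta(m)$. Build the structure of Section \ref{sec_whole} for $H$, which stays fixed during the phase. Also keep a list $I$ of the edges that were inserted during the phase and are still present. A balanced search tree, built in $O(m)$ time, maps each current edge $f$ of $G$ to $x_f$ or to its position in $I$.
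\begin{itemize}
\item A vertex update is passed to the structure.
\item To delete an edge $f$, take it out of $I$ if it is there. Otherwise remove $x_f$ from $S_H$.
\item To insert an edge $(u,v)$, first remove and re-insert each of $u,v$ that is active, so that it becomes a strand. Then append $(u,v)$ to $I$.
\end{itemize}
Each update causes at most four vertex updates of $H$. Let $H^+$ be $H$ together with the edges of $I$. Two vertices of $S$ are connected in $G[S]$ if and only if they are connected in $H^+[S_H]$.

When an edge enters $I$, neither of its ends lies in a bush. By Lemma \ref{lem_partition} this remains true for the rest of the phase. So every active end of an edge of $I$ lies in a strand. Whenever $G^*$ is constructed, we add to it the edge $(\phi(u),\phi(v))$ for each $(u,v)\in I$ with both ends active. We also construct $G^*$ again after each change of $I$. The labels, the partition, and the table still refer to $H$ alone. Since $|I|=O(\Delta^2)=O(t)$, an update takes $O(t)$ time.

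Lemma \ref{lem_gstar} now holds for $H^+[S_H]$. Indeed, the ends of each added edge of $G^*$ are connected in $H^+[S_H]$. Conversely, a path of $H^+[S_H]$ whose ends lie in strands is a concatenation of hops of $H[S_H]$ and edges of $I$. The hops are treated as before, and each of these edges of $I$ has its own edge in $G^*$. Finally, no edge of $I$ touches a bush, so a bush with no edge to a strand is still a whole component. The query algorithm and the proof of Lemma \ref{lem_query} therefore apply unchanged.
\end{proof}

\section{Optimality of the Exponents}\label{sec_optimal}

The OMv conjecture states that there is no $\epsilon>0$ for which a $k\times k$ Boolean matrix can be multiplied by $k$ vectors, given and answered one at a time, in $O(k^{3-\epsilon})$ total time. The combinatorial 4-Clique hypothesis states that no combinatorial algorithm detects a 4-clique in a $k$-vertex graph in $O(k^{4-\epsilon})$ time. The combinatorial Boolean matrix multiplication hypothesis states that none multiplies two $k\times k$ Boolean matrices in $O(k^{3-\epsilon})$ time. As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication and similar algebraic methods. The first two bounds below are known.

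\begin{thm}[\cite{HKNS}]
Under the OMv conjecture, for all $\alpha\in(0,1)$ and $\epsilon>0$, no structure for dynamic subgraph connectivity has polynomial pre-processing time, update time $O(m^{\alpha-\epsilon})$, and query time $O(m^{1-\alpha-\epsilon})$.
\end{thm}

Thus the update and query exponents sum to at least $1$. In Theorem \ref{thm_main} they sum to exactly $1$.

\begin{thm}[\cite{JX}]
Under the combinatorial 4-Clique hypothesis, for all $\epsilon>0$, no combinatorial structure for dynamic subgraph connectivity has polynomial pre-processing time, amortized update time $O(m^{2/3-\epsilon})$, and amortized query time $O(m^{1-\epsilon})$.
\end{thm}

Thus a combinatorial structure cannot extend the range of Theorem \ref{thm_main} beyond $\delta=1/3$. For the pre-processing time we use a rectangular form of the usual reduction from Boolean matrix multiplication (see, for example, \cite{LW}).

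\begin{lem}\label{lem_bmm}
Let $0<\epsilon<\delta\le1/3$. Suppose a combinatorial structure for dynamic subgraph connectivity has pre-processing time $O(m^{1+\delta-\epsilon})$ and update and query time $O(m^{1-\delta})$. Then two $k\times k$ Boolean matrices can be multiplied combinatorially in $O(k^{3-\epsilon/2})$ time.
\end{lem}

\begin{proof}
Let $\gamma=\delta-\epsilon/2$, $M=k^{1/(1-\gamma)}$, and $h=\lceil M^{\gamma}\rceil$. Then $h\le k\le M$ and $hk=\Theta(M)$. Split the product into $O((k/h)^2)$ products of an $h\times k$ matrix $P$ and a $k\times h$ matrix $Q$.

For each of them, build a graph with three layers of $h$, $k$, and $h$ vertices, in which $P$ and $Q$ give the edges between consecutive layers. Its size is $O(M)$. Initially only the middle layer is active. For each $i$ in the first layer and $j$ in the third, insert $i$ and $j$, query them, and remove them. They are connected exactly when they have a common neighbor, that is, when $(PQ)[i,j]=1$. The time for one product is
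\[
O(M^{1+\delta-\epsilon}+h^2M^{1-\delta})=O(M^{1+\delta-\epsilon})=O(h^2k\,M^{-\epsilon/2}).
\]
The total is $O(k^3M^{-\epsilon/2})=O(k^{3-\epsilon/2})$.
\end{proof}

\end{document}
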